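\documentclass[12pt,reqno]{amsart}

\usepackage{amsfonts}

\newcommand{\F}{{\mathbb F}}
\newcommand{\Z}{{\mathbb Z}}
\newtheorem{thm}{Theorem}
\newtheorem{lemma}[thm]{Lemma}
\numberwithin{equation}{section}

\begin{document}

\title[On homogeneous planar functions]{On homogeneous planar functions: an elementary proof of Feng's theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $p$ be an odd prime. A theorem of Feng states that a planar function $f$ on $\F_{p^2}$ is equivalent to $x^2$ whenever there is a positive integer $d$ with $f(\lambda x)=\lambda^df(x)$ for all $\lambda\in\F_p$ and $x\in\F_{p^2}$. We give a short, self-contained proof by power sums and interpolation, which treats all odd primes at once.
\end{abstract}

\maketitle

\section{Introduction}
Let $q=p^n$ be a power of an odd prime $p$. A map $f:\F_q\rightarrow\F_q$ is {\it planar} if
\[
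\Delta_af(x):=f(x+a)-f(x)-f(a)
\]
is a bijective function of $x$ for every $a\in\F_q^*$. The maps $L_2\circ f\circ L_1+L_3+c$, where the $L_i$ are $\F_p$-linear, $L_1,L_2$ are bijective and $c\in\F_q$, are said to be {\it equivalent} to $f$. We say that $f$ is {\it homogeneous} if, for some positive integer $d$, the identity $f(\lambda x)=\lambda^df(x)$ holds for all $\lambda\in\F_p$ and $x\in\F_q$.

Dembowski and Ostrom \cite{DO} introduced planar functions to describe certain affine planes. Over $\F_p$ they are all quadratic, as was shown by Johnson \cite{johnson} for monomials and by Gluck \cite{gluck}, Hiramine \cite{hiramine} and R\'onyai and Sz\H{o}nyi \cite{rs} in general. Over $\F_{p^2}$, Coulter \cite{coulter} determined the planar monomials, and Feng \cite{feng} the homogeneous planar functions. Feng evaluates exponential sums to construct a family of ovals in $PG(2,p)$, applies Segre's theorem, and recovers $f$ from the coefficients of the resulting conics. The primes $3,5,7$ are settled there by computer.

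The work closest to this note is that of Beierle and Beyne. In \cite[Corollary 3.4]{BB} and the remark following it, they derive Coulter's result from Johnson's theorem and Hou's bound \cite[Proposition 4.4]{hou}, which says that a bent function on $\F_p^n$ has algebraic degree at most $n(p-1)/2+1$. They state this for monomials only, but their reasoning extends to homogeneous functions, and gives Feng's theorem when combined with the classification of quadratic planar functions over $\F_{p^2}$ in \cite{CH}. On that route the work lies in the quoted results. In particular, the degree bounds of \cite{hou,BB} are proved in $p$-adic cyclotomic fields, the latter by Stickelberger's theorem on Gauss sums.

The purpose of this note is to prove the theorem from first principles. We subtract from $f$ a quadratic form that agrees with it on three lines through the origin, and a single power sum then shows that the difference vanishes on every fourth line. The identity behind this step, Lemma \ref{lem_orth}, could be deduced from Hou's bound, but we obtain it directly from a congruence between fibre sizes. We use no ovals, Gauss sums, $p$-adic fields or computer search, and the references serve only to give credit.

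\begin{thm}[Feng]\label{thm_main}
For every odd prime $p$, each homogeneous planar function on $\F_{p^2}$ is equivalent to $x^2$.
\end{thm}

\section{Preliminaries}
From now on, $f$ is a homogeneous planar function on $\F_{p^2}$ with exponent $d$. Only the function $\lambda\mapsto\lambda^d$ on $\F_p$ matters, so we take $1\le d\le p-1$. Put $\omega:=\exp(2\pi\sqrt{-1}/p)$.

We need two standard facts. The second is the self-conjugacy argument from the theory of difference sets \cite{turyn}, which is also familiar for bent functions \cite{KSW}.

\begin{lemma}\label{lem_basic}
\leavevmode
\begin{enumerate}
\item Let $R$ be a polynomial over $\F_{p^2}$ of total degree less than $2(p-1)$. If $R$ has one variable $t$, then $-\sum_{t\in\F_p}R(t)$ is its coefficient of $t^{p-1}$. If $R$ has two variables, then $\sum_{x,y\in\F_p}R(x,y)=0$.
\item Let $N_0,\dots,N_{p-1}$ be integers such that $W:=\sum_{c=0}^{p-1}N_c\omega^c$ satisfies $W\overline{W}=p^2$. Then the $N_c$ are all congruent modulo $p$.
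\end{enumerate}
\end{lemma}
\begin{proof}
(1) For $k\ge 0$, the sum $\sum_{t\in\F_p}t^k$ is $-1$ if $k$ is a positive multiple of $p-1$, and is $0$ otherwise. This gives the first claim. The second follows since every monomial of $R$ has degree less than $p-1$ in $x$ or in $y$.

(2) The element $1-\omega$ is prime in $\Z[\omega]$, because $\Z[\omega]/(1-\omega)\cong\F_p$. Each factor of $p=\prod_{k=1}^{p-1}(1-\omega^k)$ is a unit multiple of $1-\omega$. Hence $(1-\omega)^{2(p-1)}$ divides $W\overline{W}$, and one of $W,\overline{W}$ is divisible by $(1-\omega)^{p-1}$, that is, by $p$. By conjugation, both are. Now $W=\sum_{c=1}^{p-1}(N_c-N_0)\omega^c$, and $\omega,\dots,\omega^{p-1}$ is a $\Z$-basis of $\Z[\omega]$, so $p$ divides each $N_c-N_0$.
\end{proof}

The next lemma amounts to Johnson's theorem. We prove it by a computation of Hermite type, the method of \cite{hiramine,coulter}; the integer $m$ below also appears in \cite[Corollary 3.3]{BB}.

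\begin{lemma}\label{lem_d}
We have $d=2$.
\end{lemma}
\begin{proof}
Put $D(t):=(t+1)^d-t^d$. For $t\in\F_p$ we have $\Delta_1f(t)=(D(t)-1)f(1)$, so $D$ permutes $\F_p$. Its zeros correspond, under $t\mapsto 1+t^{-1}$, to the $d$-th roots of unity in $\F_p\setminus\{1\}$. There is exactly one zero, so $\gcd(d,p-1)=2$.

Suppose that $d>2$. Then $d$ does not divide $p-1$, and $m:=\lfloor (p-1)/d\rfloor\ge 1$ satisfies
\begin{equation}\label{eqn_m}
2m<dm<p-1<d(m+1)\le 2dm.
\end{equation}
As $D$ is a permutation and $2m<p-1$, we get
\[
0=\sum_{t\in\F_p}D(t)^{2m}=\sum_{j=0}^{2m}(-1)^j\binom{2m}{j}\sum_{t\in\F_p}t^{dj}(t+1)^{d(2m-j)}.
\]
If $j\ne m$, one of the exponents $dj$, $d(2m-j)$ is at least $p$, and lowering it by $p-1$ does not change the function on $\F_p$. This leaves a polynomial of degree $2dm-(p-1)<p-1$, so the inner sum is zero. Evaluating the term $j=m$ by Lemma \ref{lem_basic}(1), we find that
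\[
\binom{2m}{m}\binom{dm}{p-1-dm}\equiv 0\pmod p.
\]
By \eqref{eqn_m}, both factors have the form $\binom{a}{b}$ with $0\le b\le a<p$, so neither is divisible by $p$. This is a contradiction.
\end{proof}

\section{The quadratic form}
We write $V$ for the domain of $f$, and identify it with $\F_p^2$ by choosing a basis. A {\it linear form} is an $\F_p$-linear map to $\F_p$, and a {\it line} is one of the $p+1$ one-dimensional subspaces of $V$. When $p=3$, the products of $p-3$ factors below are empty and equal to $1$.

\begin{lemma}\label{lem_orth}
For any linear forms $\ell_1,\dots,\ell_{p-3}$ on $V$, we have
\[
\sum_{z\in V}f(z)\ell_1(z)\cdots\ell_{p-3}(z)=0.
\]
\end{lemma}
\begin{proof}
Fix a nonzero linear form $\phi$ on $\F_{p^2}$. For $s_1,\dots,s_{p-3}\in\F_p$, put
\[
h(z):=\phi(f(z))+s_1\ell_1(z)+\cdots+s_{p-3}\ell_{p-3}(z).
\]
Let $N_c$ be the number of solutions of $h(z)=c$, and set $W:=\sum_{z\in V}\omega^{h(z)}=\sum_cN_c\omega^c$. By planarity, for each $a\ne 0$ the function $z\mapsto h(z+a)-h(z)$ takes all values in $\F_p$ equally often. Thus only $a=0$ contributes to
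\[
W\overline{W}=\sum_{a\in V}\sum_{z\in V}\omega^{h(z+a)-h(z)},
\]
and $W\overline{W}=p^2$. By Lemma \ref{lem_basic}, we have in $\F_p$
\[
\sum_{z\in V}h(z)^{p-2}=\sum_{c\in\F_p}N_c\,c^{p-2}=N_0\sum_{c\in\F_p}c^{p-2}=0.
\]
The left side is a polynomial of degree less than $p$ in $s_1,\dots,s_{p-3}$. It vanishes on $\F_p^{p-3}$, so all its coefficients are zero. The coefficient of $s_1\cdots s_{p-3}$ is
\[
(p-2)!\;\phi\Bigl(\sum_{z\in V}f(z)\ell_1(z)\cdots\ell_{p-3}(z)\Bigr).
\]
Since $(p-2)!\ne 0$ in $\F_p$ and $\phi\ne0$ was arbitrary, the lemma follows.
\end{proof}

We now interpolate, as one does to find the dual of a Reed--Solomon code.

\begin{lemma}\label{lem_quad}
There are $A,B,C\in\F_{p^2}$ such that $f(x,y)=Ax^2+2Bxy+Cy^2$ for all $(x,y)\in V$.
\end{lemma}
\begin{proof}
Define $A,B,C$ by $A=f(1,0)$, $C=f(0,1)$ and $A+2B+C=f(1,1)$. Put $Q(x,y):=Ax^2+2Bxy+Cy^2$ and $e:=f-Q$. By Lemma \ref{lem_d}, we have $e(\lambda z)=\lambda^2e(z)$ for $\lambda\in\F_p$, so $e$ vanishes on the three lines spanned by $(1,0)$, $(0,1)$ and $(1,1)$.

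Take any $w\in V$ outside these lines. Apart from them and $\F_pw$, there are $p-3$ lines. Choose linear forms $\ell_1,\dots,\ell_{p-3}$ having those as kernels, and let $P$ be their product. Then $P(w)\ne 0$, and $eP$ vanishes outside $\F_p^*w$. The sum of $fP$ over $V$ is zero by Lemma \ref{lem_orth}. The sum of $QP$ is zero by Lemma \ref{lem_basic}(1), as $QP$ has degree at most $p-1$. Therefore
\[
0=\sum_{z\in V}e(z)P(z)=\sum_{\lambda\in\F_p^*}\lambda^{p-1}e(w)P(w)=-e(w)P(w),
\]
and so $e(w)=0$.
\end{proof}

\section{Proof of the main result}
It remains to recognize the quadratic form as squaring in a field. This is in essence Dickson's observation that a two-dimensional division algebra is a field \cite{dickson}; see also \cite{CH}.

\begin{proof}[Proof of Theorem \ref{thm_main}]
By Lemma \ref{lem_quad}, for $a=(a_1,a_2)\in V$ we have
\[
\Delta_af(x,y)=2\bigl(Aa_1x+B(a_1y+a_2x)+Ca_2y\bigr).
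\]
For $a=(1,0)$ this is $2(Ax+By)$, so planarity shows that $A,B$ is a basis of $\F_{p^2}$ over $\F_p$. Write $C=rA+sB$ with $r,s\in\F_p$.

Suppose that $X^2-sX-r=(X+u)(X+v)$ with $u,v\in\F_p$. Then $uv=-r$ and $u+v=-s$, so for $a=(u,1)$ we get
\[
\Delta_af(v,1)=2(-rA-sB+C)=0=\Delta_af(0,0),
\]
contrary to planarity. Hence $X^2-sX-r$ is irreducible over $\F_p$, and has a root $\theta\in\F_{p^2}\setminus\F_p$. Define $\F_p$-linear bijections $L_1,L_2$ by
\[
L_1(x+y\theta)=(x,y),\qquad L_2(xA+yB)=x+y\theta\qquad(x,y\in\F_p).
\]
Then $L_2(C)=r+s\theta=\theta^2$, and for all $x,y\in\F_p$,
\[
L_2\bigl(f(L_1(x+y\theta))\bigr)=x^2+2xy\theta+y^2\theta^2=(x+y\theta)^2.
\]
Thus $L_2\circ f\circ L_1$ is the squaring map of $\F_{p^2}$.
\end{proof}

\end{document}
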